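\documentclass[a4paper,10pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\LL{\mathbb{L}}
\newcommand\T{\mathbb{T}}
\newcommand\bfT{\mathbf{T}}
\newcommand\ddR{d_{dR}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\DR{\mathbf{DR}}
\newcommand\Oi{\Omega^\infty}
\newcommand\av{\mathsf{v}}
\newcommand\aw{\mathsf{w}}
\newcommand\aq{\mathsf{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
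\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Shifted cotangent stacks are symplectic beyond perfect cotangent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Over any base and in any characteristic, the canonical $2$-form on $\bfT^*[n]X$ is non-degenerate if and only if the pro-cotangent complex of $X$ is reflexive. We prove reflexivity for every prestack with a cotangent complex, perfect or not, for every prestack locally almost of finite presentation with a deformation theory, and for reasonable ind-schemes. It fails for some ind-schemes, and its validity for all ind-schemes of countable type is independent of ZFC. \\
~\\
\noindent\textbf{R\'esum\'e.} Sur une base quelconque, la $2$-forme canonique de $\bfT^*[n]X$ est non d\'eg\'en\'er\'ee si et seulement si le pro-complexe cotangent de $X$ est r\'eflexif. C'est le cas des pr\'echamps ayant un complexe cotangent, parfait ou non, des pr\'echamps localement presque de pr\'esentation finie ayant une th\'eorie des d\'eformations, et des ind-sch\'emas raisonnables. C'est faux pour certains ind-sch\'emas, et ind\'ecidable dans ZFC pour ceux de type d\'enombrable.
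\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The shifted cotangent stack $\bfT^*[n]X$ is the basic example of derived symplectic geometry. Its canonical $2$-form is known to be non-degenerate:
\begin{itemize}
\item for Deligne--Mumford stacks, by Pantev--To\"en--Vaqui\'e--Vezzosi \cite{PTVV}.
\item for derived Artin stacks locally of finite presentation, by Calaque \cite{Cal}, who also shows that the zero section, the projection and shifted conormal stacks are Lagrangian.
\item for prestacks with a perfect cotangent complex, by Calaque--Safronov \cite{CS}. This is the most general result we know of.
\end{itemize}
All three assume that the characteristic is zero and that $\LL_X$ is perfect. The second assumption is restrictive: a scheme of finite type over a field satisfies it only if it is a local complete intersection \cite{Avr}. It also excludes loop groups and affine Grassmannians. Hennion \cite{Hen} has defined symplectic structures on ind-pro-stacks with a Tate cotangent complex, and extensions to Tate prestacks are anticipated in \cite{Hel} and \cite{Saf}, where Safronov points to the shifted cotangent stack of the classifying stack of a loop group.

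In this paper we remove both assumptions. The prestack $\bfT^*[n]X$ and its $2$-form exist as soon as $X$ has a pro-cotangent complex. Non-degeneracy keeps its naive meaning: contraction should identify $M$-valued tangent vectors with $M[n]$-valued covectors, for every module $M$. For perfect cotangent complexes this is the usual condition. Working over an arbitrary base prestack over $\Z$, we prove the following.
\begin{itemize}
\item The cone of the contraction map of $\bfT^*[n]X$ is the cone of the biduality map $\T_X\to\T_X^{\vee\vee}$. So $\bfT^*[n]X$ is symplectic \emph{if and only if} $X$ is reflexive, and all the Lagrangian statements of \cite{Cal} listed above hold for reflexive prestacks (Theorems \ref{thm-main} and \ref{thm-conormal}).
\item Every prestack with a cotangent complex is reflexive. This includes all schemes and all Artin stacks, with no finiteness condition. So is every convergent prestack with a pro-cotangent complex that is locally almost of finite presentation or of Tate type, and every reasonable ind-scheme (Theorem \ref{thm-reflexive}).
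\item The statement with no hypothesis at all is false: it fails for a countable union of affine spaces of dimension $\aleph_1$. For ind-schemes of countable type it is equivalent to the vanishing of certain derived limits, and is therefore independent of ZFC (Theorem \ref{thm-sharp}).
\end{itemize}

The induction on geometricity used in \cite{Cal} is not available here. We compute the form directly on square-zero extensions, and reduce to the identity $d(m\,dn)=dm\wedge dn$ over polynomial rings.

Several ideas are borrowed. Our duality is a derived form of Auslander--Gruson--Jensen duality \cite{Aus,GJ}, and underived reflexive functors of modules are studied in \cite{NSS}. The use of the homotopy category of projectives in Proposition \ref{prop-aperf} is inspired by \cite{Jor,Nee}. The passage from a duality question to the derived limits of \S\ref{sec-sharp} follows an argument of Clausen--Scholze in condensed mathematics, recorded in \cite{BLH}. The set-theoretic facts about these limits are not ours.

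\subsection*{Notation and conventions}

\begin{itemize}
\item Categories, limits and tensor products are $\infty$-categorical, and $\Hom$ and $\Nat$ denote mapping spectra. Truncations are indexed homologically.
\item A \emph{ring} is an animated (that is, simplicial) commutative ring. A \emph{prestack} is an accessible functor from rings to spaces. A \emph{point} of $X$ is an element of $X(A)$ for some ring $A$. It is \emph{discrete} if $A$ is.
\item $\Mod_A^-\subset\Mod_A$ consists of the modules $M$ with $\pi_iM=0$ for $i\ll0$. A module is \emph{bounded} if it has finitely many non-zero homotopy groups.
\end{itemize}

\section{Derived (pre)symplectic geometry without perfectness}

\subsection{Some linear algebra of pro-modules}

Let $A$ be a ring. An $A$-module $N$ defines two exact functors from $\Mod_A^-$ to spectra:
$$
h_N=\Hom_A(N,-)\qquad\textrm{and}\qquad t_N=N\otimes_A-\,.
$$
Let $\Lin_A$ be the category of exact functors from $\Mod_A^-$ to spectra that are accessible on connective modules. These are the small filtered colimits $\colim h_{L_\alpha}$ with $L_\alpha\in\Mod_A^-$, so that $\Lin_A\simeq\mathrm{Pro}(\Mod_A^-)^{op}$. This category is stable, and its small limits and colimits are computed objectwise. As $\Mod_A^-$ is obtained from connective modules by inverting the suspension, $F\mapsto\Oi F$ identifies $\Lin_A$ with the category of accessible reduced excisive functors from connective modules to spaces (see \cite[\S1.4.2]{HA} and \cite[Chapter 1]{GR}).

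\begin{definition}
\textbf{a)}~The \emph{dual} of $F=\colim h_{L_\alpha}$ is the object of $\Lin_A$ given by
$$
F^\vee(M)=\Nat(F,t_M)=\lim_\alpha\,(L_\alpha\otimes_AM)\,.
$$
\textbf{b)}~A \emph{pairing of degree $n$} between $F$ and $G$ is a map $p:\Oi F(M)\times\Oi G(N)\to\Oi(M\otimes_AN[n])$, natural in the connective modules $M$ and $N$.
\end{definition}

By the above description of $\Lin_A$, a pairing is the same as a morphism $p^\flat:F\to G^\vee[n]$, and also the same as a morphism $G\to F^\vee[n]$. The identity of $F^\vee$ thus gives an \emph{evaluation pairing} and a \emph{biduality map} $b_F:F\to F^{\vee\vee}$, with $(b_F)^\vee\circ b_{F^\vee}\simeq id$. We call $F$ \emph{reflexive} if $b_F$ is an equivalence. Reflexive objects form a thick subcategory that is stable under duals.

\begin{lemma}\label{lem-corep}
We have $t_N^\vee\simeq h_N$ for every module $N$. If $L\in\Mod_A^-$, then $h_L^\vee\simeq t_L$ and $h_L$ is reflexive.
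\end{lemma}
\begin{proof}
The formula for $h_L^\vee$ is the Yoneda lemma. Write $N$ as a filtered colimit of perfect modules $P_\alpha$. Then $t_N=\colim h_{P_\alpha^\vee}$, hence $t_N^\vee=\lim t_{P_\alpha^\vee}=h_N$. The functor $h_A$ is clearly reflexive, so $h_P$ is reflexive for perfect $P$. Finally, if $L=\colim P_\alpha$, then $h_L=\lim h_{P_\alpha}$ and $h_L^{\vee\vee}=t_L^\vee=\lim h_{P_\alpha}^{\vee\vee}$. We conclude by naturality of $b$.
\end{proof}

\begin{definition}\label{def-nd}
Let $p$ be a pairing of degree $n$ between $W$ and itself. \\
\textbf{a)}~It is \emph{non-degenerate} if $p^\flat:W\to W^\vee[n]$ is an equivalence. \\
\textbf{b)}~An \emph{isotropic structure} on $U\to W$ is a null-homotopy of the restriction of $p$ to $U$. It is \emph{non-degenerate} if it makes $U\to W\to U^\vee[n]$ a fiber sequence.
\end{definition}

Suppose that both $U\to W$ and $V\to W$ have isotropic structures. On $I=U\times_WV$ the two null-homotopies form a loop, which is a pairing $\beta$ of degree $n-1$. The next lemma adapts an argument from \cite[\S2.3]{Cal}.

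\begin{lemma}\label{lem-nine}
Assume that the induced map $V\to\fib\big(W^\vee[n]\to V^\vee[n]\big)$ is an equivalence. This holds for instance if $p$ and the isotropic structure on $V$ are non-degenerate. Then the isotropic structure on $U$ is non-degenerate if and only if $\beta$ is.
\end{lemma}
\begin{proof}
Consider the diagram
$$
\xymatrix{
I \ar[r]\ar[d] & V \ar[r]\ar[d] & 0 \ar[d] \\
U \ar[r]\ar[d] & W^\vee[n] \ar[r]\ar[d] & V^\vee[n] \ar[d] \\
0 \ar[r] & U^\vee[n] \ar[r] & I^\vee[n]
}
$$
whose upper right and lower left squares are the isotropic structures. Up to sign, the outer square is $\beta^\flat:I\to I^\vee[n-1]$. The upper right square is Cartesian by assumption, and the lower right one because duality is exact. So $\beta$ is non-degenerate if and only if the left rectangle is Cartesian. That rectangle is also the pasting of the Cartesian square defining $I$ with the square given by $U\to W\to U^\vee[n]$. By stability, it is Cartesian if and only if the latter square is.
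\end{proof}

\subsection{Tangent functors and forms}\label{sec-forms}

Let $X\to S$ be a morphism of prestacks and $x\in X(A)$. For a connective module $M$, let $E_x(M)$ be the space of extensions of $x$ to $\Spec(A\oplus M)$ over $S$, where $\Spec(A\oplus M)$ maps to $S$ through $\Spec A$.

\begin{definition}
\textbf{a)}~The morphism $X\to S$ \emph{has a pro-cotangent complex}, or is \emph{admissible} for short, if every $E_x$ is excisive, and if $E_x(M)\to E_{x_B}(M)$ is an equivalence for every $A\to B$ and every connective $B$-module $M$. We then write $\T_{X/S,x}\in\Lin_A$ for the object with $\Oi\T_{X/S,x}=E_x$. \\
\textbf{b)}~It is \emph{reflexive} if it is admissible and every $\T_{X/S,x}$ is reflexive.
\end{definition}

The pro-module corresponding to $\T_{X/S,x}$ is the pro-cotangent complex at $x$, and it commutes with base change. Thus $\T_{X/S,x}^\vee(M)$ is the spectrum of $M$-valued covectors, and $\T^\vee_{X/S,x_B}(M)=\T^\vee_{X/S,x}(M)$ for $M\in\Mod_B^-$. To have a cotangent complex in the usual sense means that each $\T_{X/S,x}$ is moreover of the form $h_L$ with $L\in\Mod_A^-$. If $X$ and $Y$ are admissible over $S$, then any $S$-morphism $X\to Y$ is admissible, and there are fiber sequences $\T_{X/Y}\to\T_{X/S}\to\T_{Y/S}$. Here and below we often omit the point.

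\medskip

For a map of rings $R\to C$, let $F^\bullet\DR(C/R)$ be the Hodge-completed derived de Rham complex, with graded pieces $\wedge^p\LL_{C/R}[-p]$ (derived exterior powers). A \emph{probe} of $X/S$ is a commuting square from $\Spec C\to\Spec R$ to $X\to S$. Taking limits over all probes, we set
$$
A^p(X/S,n)=\lim\Oi\big(\wedge^p\LL_{C/R}[n]\big)\,,\qquad A^{p,cl}(X/S,n)=\lim\Oi\big(F^p\DR(C/R)[n+p]\big)\,.
$$
Over $\mathbb Q$ these are the usual spaces of relative forms and closed forms. The boundary map of the Hodge filtration gives $\ddR:\LL_{C/R}\to F^2\DR(C/R)[2]$. Its leading term $\LL_{C/R}\to\wedge^2\LL_{C/R}$ is the classical de Rham differential on $\pi_0$.

For a connective $A$-module $P$, put $K_P=\LL_{(A\oplus P)/A}\otimes_{A\oplus P}A$. The identity of $A\oplus P$ is classified by a natural map $\varepsilon:K_P\to P$. When $P=M\oplus N$ we obtain
$$
\kappa:\wedge^2\LL_{(A\oplus P)/A}\longrightarrow\wedge_A^2K_P\overset{\wedge^2\varepsilon}{\longrightarrow}\wedge_A^2P\longrightarrow P\otimes_AP\longrightarrow M\otimes_AN\,,
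$$
where the third map is derived from $u\wedge v\mapsto u\otimes v-v\otimes u$ and the last is the projection.

Now let $X\to S$ be admissible and let $\omega$ be a $2$-form of degree $n$, or the leading term of a closed one. An element of $E_x(M)\times E_x(N)\simeq E_x(M\oplus N)$ is a probe with $R=A$ and $C=A\oplus M\oplus N$. Evaluating $\omega$ on it and applying $\kappa$ gives a pairing of degree $n$, hence a map
$$
\omega^\flat:\T_{X/S,x}\longrightarrow\T_{X/S,x}^\vee[n]\,.
$$
This construction is a pointed map from forms to pairings, natural in the morphism $X\to S$. In particular it carries null-homotopies to null-homotopies.

\subsection{Symplectic structures, Lagrangian structures and Lagrangian fibrations}

\begin{definition}
Let $L\to Z\to X$ be morphisms between admissible prestacks over $S$, and let $\omega\in A^{2,cl}(Z/S,n)$. \\
\textbf{a)}~The form $\omega$ is \emph{non-degenerate}, or \emph{$n$-shifted symplectic}, if $\omega^\flat$ is an equivalence at every point. \\
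\textbf{b)}~An \emph{isotropic structure} on $L\to Z$ is a null-homotopy of the image of $\omega$ in $A^{2,cl}(L/S,n)$. It is \emph{non-degenerate} if it induces a non-degenerate isotropic structure on $\T_{L/S}\to\T_{Z/S}$ at every point of $L$. \\
\textbf{c)}~An \emph{isotropic fibration structure} on $Z\to X$ is a null-homotopy of the image of $\omega$ in $A^{2,cl}(Z/X,n)$. It is \emph{non-degenerate} if it induces a non-degenerate isotropic structure on $\T_{Z/X}\to\T_{Z/S}$ at every point of $Z$.

When $\omega$ is symplectic, non-degenerate structures as in b) and c) are called \emph{Lagrangian}.
\end{definition}

\begin{remark}
Suppose that $Z/S$ has a cotangent complex $\LL$ and that the leading term of $\omega$ comes from a section $\sigma$ of $\wedge^2\LL[n]$. Over $\mathbb Q$ the second condition is automatic \cite{CS}. Our pairing then sends $u:\LL\to M$ and $v:\LL\to N$ to the image under $u\otimes v$ of the antisymmetrization of $\sigma$. If $\LL$ is perfect, $\omega^\flat$ is therefore the tensor product with the usual contraction $\LL^\vee\to\LL[n]$. So our definitions agree with those of \cite{PTVV,Cal,CS} whenever the latter apply. Note also that $(-)^\vee$ exchanges a module with its dual pro-perfect module (Lemma \ref{lem-corep}), as does the Tate duality of \cite{Hen}.
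\end{remark}

\section{The symplectic structure of the shifted cotangent prestack}

Let $X\to S$ be admissible and let $n\in\Z$. The \emph{$n$-shifted cotangent prestack} $Z=\bfT^*[n](X/S)$ is the prestack of sections of the shifted pro-cotangent complex:
$$
Z(A)=\big\{(x,\xi)\ :\ x\in X(A),\ \xi\in\Oi\T^\vee_{X/S,x}(A[n])\big\}\,.
$$
We write $\pi:Z\to X$ for the projection and $\iota:X\to Z$ for the zero section.

\begin{lemma}\label{lem-adm}
Let $X\to Y$ be a morphism between admissible prestacks over $S$. Then $\bfT^*[n](X/Y)$ is admissible over $S$. Its tangent functor relative to $X$ at $(x,\xi)$ is identified with $\T^\vee_{X/Y,x}[n]$ by $v\mapsto\xi+v$.
\end{lemma}
\begin{proof}
Put $z=(x,\xi)$, and let $w\in E_x(M)$ correspond to $x_w\in X(A\oplus M)$. The fiber of $E_z(M)\to E_x(M)$ over $w$ is the fiber over $\xi$ of
$$
\Oi\T^\vee_{X/Y,x_w}\big((A\oplus M)[n]\big)\longrightarrow\Oi\T^\vee_{X/Y,x_w}\big(A[n]\big)\,.
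$$
A push-out square of connective modules with initial vertex $M$ becomes a Cartesian square of $(A\oplus M)$-modules after applying $A\oplus-$. Since $\T^\vee_{X/Y,x_w}$ is exact, the corresponding fibers form a Cartesian square. As $E_x$ is excisive, so is $E_z$. Compatibility with base change follows in the same way from $A\oplus M=A\times_B(B\oplus M)$. Taking $w=0$ gives the last claim.
\end{proof}

\begin{remark}
Pro-modules cannot be avoided, even when $X$ is a scheme. If $\T_{X/S,x}=h_L$, then $\T_{Z/X}=t_{L[n]}$. This functor preserves filtered colimits, so it can only be corepresented by a perfect module, and then $L$ is perfect.
\end{remark}

\subsection{The canonical presymplectic structure}\label{sec-pre}

A \emph{flag} is a sequence of rings $R\to B\to C$ with a morphism of diagrams from $\Spec C\to\Spec B\to\Spec R$ to $Z\to X\to S$. It involves a point $x\in X(B)$ and a covector $\xi\in\Oi\T_{X/S,x}^\vee(C[n])$. The differential of $x$ is a map $h_{\LL_{B/R}}\to\T_{X/S,x}$. Its dual sends $\xi$ to an element
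$$
\lambda\in\Oi\big(\LL_{B/R}\otimes_BC[n]\big)=\Oi\fib\big(\LL_{C/R}\to\LL_{C/B}\big)[n]\,,
$$
naturally in the flag. We thus get a natural element
$$
\ddR\lambda\in\Oi\fib\big(F^2\DR(C/R)\to F^2\DR(C/B)\big)[n+2]\,.
$$
It encodes the three structures considered in \cite{Cal}:
\begin{itemize}
\item Flags with $B=C$ are the probes of $Z/S$. Restricting to them gives the tautological form $\lambda_X\in A^1(Z/S,n)$ and $\omega_X=\ddR\lambda_X\in A^{2,cl}(Z/S,n)$.
\item A probe of $Z/X$ gives a flag $R\to R\to C$, on which the above fibers vanish. It maps to the flag $R\to C\to C$. This yields an isotropic fibration structure $\eta_X$ on $\pi$.
\item The element $\lambda$ vanishes for $\xi=0$. This yields an isotropic structure $\gamma_X$ on $\iota$.
\end{itemize}

\subsection{Non-degeneracy is equivalent to reflexivity}

\begin{theorem}\label{thm-main}
Let $X\to S$ be an admissible morphism of prestacks and let $n\in\Z$.
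\begin{enumerate}
\item At each point $(x,\xi)$ of $\bfT^*[n](X/S)$, the cofiber of $\omega_X^\flat$ is equivalent to the cofiber of the biduality map of $\T_{X/S,x}$. Hence $\omega_X$ is $n$-shifted symplectic if and only if $X\to S$ is reflexive.
\item The isotropic fibration structure $\eta_X$ is non-degenerate if and only if $X\to S$ is reflexive.
\item Every isotropic structure on a section of $\pi$ is non-degenerate. In particular $\gamma_X$ is.
\end{enumerate}
\end{theorem}

Fix $z=(x,\xi)\in Z(A)$, and write $T=\T_{X/S,x}$, $W=\T_{Z/S,z}$ and $V=\T_{Z/X,z}=T^\vee[n]$. The structure $\eta_X$ gives a null-homotopy of $V\to W\to W^\vee[n]\to V^\vee[n]$, hence a morphism of fiber sequences
\begin{equation}\label{eq-main}
\vcenter{\xymatrix{
V \ar[r]\ar[d]_{\psi} & W \ar[r]\ar[d]^{\omega_X^\flat} & T \ar[d]^{\phi} \\
T^\vee[n] \ar[r] & W^\vee[n] \ar[r] & V^\vee[n]=T^{\vee\vee}
}}
\end{equation}

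\begin{lemma}\label{lem-key}
Up to sign, $\psi$ is homotopic to the identity and $\phi$ is homotopic to $b_T$.
\end{lemma}

Let $L$ be admissible over $S$, and let $g:L\to Z$ carry an isotropic structure $\gamma$. The image of $\omega_X$ in $A^{2,cl}(L/X,n)$ is trivialized both by $\gamma$ and by $\eta_X$, which defines $\beta\in A^{2,cl}(L/X,n-1)$. For Artin stacks in characteristic zero, the following criterion is a case of \cite[Lemma 1.9]{PY}; see also \cite[\S1]{Saf}.

\begin{corollary}\label{cor-crit}
The isotropic structure $\gamma$ is non-degenerate if and only if $\beta$ is non-degenerate.
\end{corollary}
\begin{proof}[Proof of the Corollary]
Apply Lemma \ref{lem-nine} with $U=\T_{L/S}$, so that $U\times_WV=\T_{L/X}$. Its hypothesis says that $\psi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of the Lemma]
To keep track of the homotopies, we obtain all of \eqref{eq-main} from a single natural transformation indexed by arrows of modules.

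\medskip

\noindent\emph{Step 1: a family of pairings.} For a map $\rho:P'\to P$ of connective $A$-modules, put $B=A\oplus P'$, $C=A\oplus P$ and
$$
\Theta(\rho)=T(P')\times_{T(P)}W(P)\,,\qquad\mathcal H(\rho)=\LL_{B/A}\otimes_BC\,.
$$
A point of $\Oi\Theta(\rho)$ defines a flag $A\to B\to C$. So $\lambda$ gives a natural map $\Oi\Theta(\rho)\to\Oi\mathcal H(\rho)[n]$.

Now let $\rho=\mu\oplus\nu$, with $\mu:M'\to M$ and $\nu:N'\to N$, and put
$$
\Phi(\mu,\nu)=\fib\big(M\otimes_AN\to\cofib(\mu)\otimes_A\cofib(\nu)\big)\,.
$$
We have $\LL_{C/B}\otimes_CA=\cofib(K_{P'}\to K_P)$, which $\varepsilon$ maps to $\cofib(\rho)$. The recipe defining $\kappa$ therefore also gives the lower right arrow in a commuting diagram
$$
\xymatrix{
\LL_{C/A} \ar[r]^-{\ddR}\ar[d] & \wedge^2\LL_{C/A} \ar[r]^-{\kappa}\ar[d] & M\otimes_AN \ar[d] \\
\LL_{C/B} \ar[r]^-{\ddR} & \wedge^2\LL_{C/B} \ar[r] & \cofib(\mu)\otimes_A\cofib(\nu)
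}
$$
Taking vertical fibers gives a map of spectra $\delta_{\mu,\nu}:\mathcal H(\mu\oplus\nu)\to\Phi(\mu,\nu)$. It is natural in $(A,\mu,\nu)$ and does not involve $X$. Composing with $\lambda$, we get maps
$$
p_{\mu,\nu}:\Oi\Theta(\mu)\times\Oi\Theta(\nu)\simeq\Oi\Theta(\mu\oplus\nu)\longrightarrow\Oi\Phi(\mu,\nu)[n]
$$
that are natural in $\mu$ and $\nu$.

\medskip

\noindent\emph{Step 2: recovering $\psi$ and $\phi$.} Consider the arrows $\av_M=(0\to M)$, $\aw_M=id_M$ and $\aq_M=(M\to0)$. They form a cofiber sequence $\av_M\to\aw_M\to\aq_M$, which $\Theta$ sends to $V(M)\to W(M)\to T(M)$.

By definition, $p_{\aw,\aw}$ is the pairing of $\omega_X$. Its restriction to $V\times V$ factors through $\Phi(\av,\av)=0$. The resulting null-homotopy is the one induced by $\eta_X$, because $\av_P\to\aw_P$ induces the morphism from $A\to A\to C$ to $A\to C\to C$ that defines $\eta_X$.

Next, the maps
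$$
M\otimes_AN=\Phi(\aw_M,\aw_N)\longleftarrow\Phi(\av_M,\aw_N)\longrightarrow\Phi(\av_M,\aq_N)
$$
are equivalences. Naturality of $p_{\av,-}$ along $\av\to\aw\to\aq$ thus gives a morphism from the cofiber sequence $V\to W\to T$ to the cofiber sequence $0\to V^\vee[n]\to V^\vee[n]$. Its left square consists of the restriction of $p_{\aw,\aw}$ to $V\times W$ and of the above null-homotopy on $V\times V$. Hence $p_{\av,\aq}$ is the pairing on $V\times T$ induced by these data, which means that $\psi=p_{\av,\aq}^\flat$. Exchanging the two variables gives $\phi=p_{\aq,\av}^\flat$.

\medskip

\noindent\emph{Step 3: computing $\delta$.} For $\rho=\av_M\oplus\aq_N$, the map $B\to C$ is the composite $A\oplus N\to A\to A\oplus M$. Therefore $\mathcal H(\rho)=K_N\oplus(M\otimes_AK_N)$. We claim that, naturally in $(A,M,N)$,
\begin{equation}\label{eq-delta}
\delta_{\av_M,\aq_N}\simeq(0,\,id_M\otimes\varepsilon):K_N\oplus(M\otimes_AK_N)\longrightarrow M\otimes_AN\,.
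\end{equation}
The category of triples $(A,M,N)$ is freely generated under sifted colimits by those in which $A$ is a finitely generated polynomial ring over $\Z$ and $M,N$ are finite free. The source of \eqref{eq-delta} preserves sifted colimits, so it is left Kan extended from these triples. It therefore suffices to compare the two natural transformations on them. There the source is connective and the target is discrete, so it suffices to compare them on $\pi_0$.

This $\pi_0$ is generated by the elements $dn$ and $m\,dn$, with $m\in M$ and $n\in N$. They lift to $\pi_0\mathcal H(\av_M\oplus\aw_N)$, which maps to $\pi_0\mathcal H(\aw_M\oplus\aw_N)=\Omega^1_{(A\oplus M\oplus N)/A}$. By naturality, we may compute $\delta$ there:
$$
\kappa\big(d(dn)\big)=0\qquad\textrm{and}\qquad\kappa\big(d(m\,dn)\big)=\kappa(dm\wedge dn)=m\otimes n\,.
$$
This proves \eqref{eq-delta}. Since $\kappa(dn\wedge dm)=-m\otimes n$, the same argument gives $\delta_{\aq_M,\av_N}\simeq(0,\,-\varepsilon\otimes id_N)$.

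\medskip

\noindent\emph{Step 4: computing $\lambda$.} Let $v\in\Oi V(M)=\Oi T^\vee(M[n])$ and $w\in\Oi T(N)$. The associated flag consists of the point $x_w\in X(A\oplus N)$ and the covector $\xi+v\in\Oi T^\vee((A\oplus M)[n])$. The differential of $x_w$, restricted to $\Spec A$, is a map $D:h_{K_N}\to T$, and $\lambda=D^\vee(\xi)+D^\vee(v)$. As $\varepsilon$ classifies the identity of $A\oplus N$, the composite of $\varepsilon^*:h_N\to h_{K_N}$ with $D$ is $w:h_N\to T$. By \eqref{eq-delta} we get $p_{\av,\aq}(v,w)\simeq w^\vee(v)$, naturally in all the data. So $p_{\av,\aq}$ is the evaluation pairing between $T^\vee[n]$ and $T$. In the same way, $p_{\aq,\av}$ is the opposite of the evaluation pairing between $T$ and $T^\vee[n]$. The adjoints of these evaluation pairings are the identity and $b_T$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
As $\psi$ is an equivalence, \eqref{eq-main} gives $\cofib(\omega_X^\flat)\simeq\cofib(\phi)\simeq\cofib(b_T)$. Moreover, $V\to W\to V^\vee[n]$ is a fiber sequence exactly when $\phi$ is an equivalence. Every point of $X$ lifts to $Z$, so the first two parts follow. The third is Corollary \ref{cor-crit} for $L=X$, since $\T_{X/X}=0$.
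\end{proof}

\subsection{Lagrangian structures on shifted conormal prestacks}

Let $f:X\to Y$ be a morphism between admissible prestacks over $S$. Its \emph{$n$-shifted conormal prestack} is $\bfT_X^*[n]Y=\bfT^*[n-1](X/Y)$, which is admissible over $S$ by Lemma \ref{lem-adm}. There is a fiber sequence
$$
\T_{X/Y}^\vee[-1]\longrightarrow\T_{Y/S}^\vee\longrightarrow\T_{X/S}^\vee\,.
$$
So a point $(x,\zeta)$ of $\bfT_X^*[n]Y$ consists of $x$, a covector $\xi$ of degree $n$ at $f(x)$, and a null-homotopy of the pull-back of $\xi$ to $X$. Put $\ell_f(x,\zeta)=(f(x),\xi)$. The value of $\ell_f^*\lambda_Y$ on a probe is the image of that pull-back, and so is canonically null-homotopic. Applying $\ddR$ gives an isotropic structure $\gamma_f$ on $\ell_f:\bfT_X^*[n]Y\to\bfT^*[n](Y/S)$.

\begin{theorem}\label{thm-conormal}
The isotropic structure $\gamma_f$ is non-degenerate if and only if $f$ is reflexive. In particular, $\ell_f$ is Lagrangian whenever $X$ and $Y$ are reflexive over $S$.
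\end{theorem}
\begin{proof}
By Corollary \ref{cor-crit} and Theorem \ref{thm-main} applied to $X\to Y$, it suffices to identify $\beta$, up to sign, with the canonical form of $\bfT^*[n-1](X/Y)$ over $Y$.

Take a probe $R\to C$ of $\bfT^*_X[n]Y$ over $Y$, with $C$-point $(x,\zeta)$. It gives a morphism of diagrams from $\Spec C\to\Spec R\to\Spec R$ to $X\to Y\to S$, hence a natural morphism of fiber sequences
$$
\xymatrix{
\T^\vee_{Y/S}(C) \ar[r]\ar[d] & \T^\vee_{X/S}(C) \ar[r]\ar[d] & \T^\vee_{X/Y}(C) \ar[d] \\
0 \ar[r] & \LL_{C/R} \ar@{=}[r] & \LL_{C/R}
}
$$
The left square gives the null-homotopy of $\ell_f^*\lambda_Y$ that defines $\eta_Y$. The one that defines $\gamma_f$ is given by $\zeta$, seen as a lift of $\xi$ to the fiber of the upper left arrow. The loop that they form is thus the image of $\zeta$ under the map between the fibers of the two left horizontal arrows. That map is the shift by $-1$ of the right vertical arrow. So, up to sign, the loop is the tautological $1$-form of $\bfT^*[n-1](X/Y)$, and we conclude by applying $\ddR$. The last assertion holds because reflexive objects form a thick subcategory.
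\end{proof}

\subsection{Twisted cotangent prestacks and critical loci}

Let $s$ be a section of $\bfT^*[n+1](X/S)\to X$, together with a lift of $s^*\lambda_X$ to a closed $1$-form. The lift trivializes $s^*\omega_X=\ddR s^*\lambda_X$, so it is an isotropic structure on $s$. As in \cite{Saf}, the \emph{twisted cotangent prestack} $\bfT_s^*[n](X/S)$ is the fiber product of $s$ and the zero section.

\begin{corollary}
If $X\to S$ is reflexive, then $s$ is Lagrangian and $\bfT_s^*[n](X/S)$ is $n$-shifted symplectic. In particular, the derived critical locus of any function on $X$ is $(-1)$-shifted symplectic.
\end{corollary}
\begin{proof}
Both sections are Lagrangian by Theorem \ref{thm-main}. Their fiber product is admissible, its tangent functor is the fiber product of the tangent functors, and the two isotropic structures give it a closed $2$-form of degree $n$. This form is non-degenerate by Lemma \ref{lem-nine}.
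\end{proof}

\section{Reflexive and non-reflexive prestacks}

We use the following standard terminology.
\begin{itemize}
\item A morphism $X\to S$ is \emph{convergent} if, for every $\Spec R\to S$, the functor $X_R$ on $R$-algebras satisfies $X_R(A)\simeq\lim_rX_R(\tau_{\leq r}A)$. It is \emph{locally almost of finite presentation} if each $X_R$ preserves filtered colimits of $r$-truncated $R$-algebras, for every $r$. Prestacks with a deformation theory in the sense of \cite{GR} are convergent and admissible.
\item An \emph{ind-scheme} over a ring $k$ is a convergent admissible prestack over $k$ that agrees on truncated $k$-algebras with a filtered colimit of derived schemes $X_i$ along closed immersions (compare \cite[Chapter 2]{GR}). It is \emph{reasonable} if the transition maps can be chosen almost of finite presentation. It is \emph{of countable type} if the $X_i$ can be chosen to form a sequence and to be locally spectra of countably presented (that is, $\aleph_1$-compact) $k$-algebras.
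\item An admissible morphism is \emph{of Tate type} if, at each discrete point, its tangent functor lies in the thick subcategory generated by the $h_N$ and the $t_N$, for $N\in\Mod_A$. This holds when that functor is corepresented by a Tate module in the sense of \cite{Hen}.
\end{itemize}

\subsection{The usual prestacks are reflexive}

\begin{theorem}\label{thm-reflexive}
An admissible morphism $X\to S$ is reflexive in each of the following cases:
\begin{enumerate}
\item It has a cotangent complex. This includes every morphism of schemes or of derived Artin stacks, with no finiteness condition \cite{HAG}.
\item It is convergent and locally almost of finite presentation.
\item It is convergent and of Tate type.
\item $S=\Spec k$ and $X$ is a reasonable ind-scheme.
\end{enumerate}
In all these cases $\bfT^*[n](X/S)$ is therefore $n$-shifted symplectic for every $n$, with Lagrangian zero section and Lagrangian projection.
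\end{theorem}

The first case is Lemma \ref{lem-corep}. For the others, we first reduce to discrete modules over discrete rings. Call $F\in\Lin_A$ \emph{convergent} if $F(M)\simeq\lim_rF(\tau_{\leq r}M)$ for all $M$. Call a morphism in $\Lin_A$ a \emph{bounded equivalence} if it is an equivalence on discrete modules, or equivalently on bounded ones. Call $F$ \emph{almost reflexive} if $b_F$ is a bounded equivalence. Almost reflexive objects form a thick subcategory.

\begin{lemma}\label{lem-almost}
\textbf{a)}~Duals are convergent, and the dual of a bounded equivalence is an equivalence. In particular, almost reflexivity is invariant under bounded equivalences. \\
\textbf{b)}~If $F$ is almost reflexive, then $F^\vee$ is reflexive. If $F$ is also convergent, then $F$ is reflexive. \\
\textbf{c)}~A convergent admissible morphism is reflexive as soon as its tangent functors at discrete points are almost reflexive.
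\end{lemma}
\begin{proof}
a) For $L\in\Mod_A^-$ the functor $t_L$ is convergent for connectivity reasons, and a dual is a limit of such functors. Now let $G=\colim h_{L_\alpha}$ vanish on bounded modules. The pro-object $(\tau_{\leq r}L_\alpha)_\alpha$ has only the zero map to any $r$-truncated module in $\Mod_A^-$, so it is zero. Hence
$$
G^\vee(M)=\lim_\alpha\lim_r\,(\tau_{\leq r}L_\alpha)\otimes_AM=\lim_r\lim_\alpha\,(\tau_{\leq r}L_\alpha)\otimes_AM=0\,.
$$
Apply this to the cofiber of a bounded equivalence.

b) The map $(b_F)^\vee$ is an equivalence by a), hence so is its section $b_{F^\vee}$. The second claim holds because a bounded equivalence between convergent functors is an equivalence.

c) For $A\to B$, let $F_B$ denote the restriction of $F$ to $B$-modules. Pairings restrict, by composition with $M\otimes_AN\to M\otimes_BN$. Restricting the evaluation pairing gives a map $(F^\vee)_B\to(F_B)^\vee$. It is an equivalence for $F=h_L$, hence for every $F$. Under this equivalence the evaluation pairing of $F$ restricts to that of $F_B$, so $(b_F)_B$ is identified with $b_{F_B}$. Taking $B=\pi_0A$ shows that the tangent functors at all points are almost reflexive. They are also convergent: if $x_r$ is the restriction of $x$ to $\tau_{\leq r}A$, then $E_x(M)=\lim E_{x_r}(\tau_{\leq r}M)=\lim E_x(\tau_{\leq r}M)$. We conclude by b).
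\end{proof}

Over a discrete ring, a module is \emph{almost perfect} if it is represented by a right-bounded complex of finitely generated projective modules. The main point is the following.

\begin{proposition}\label{prop-aperf}
Let $A$ be discrete, and let $F=\colim h_{L_\alpha}$ be a filtered colimit with every $L_\alpha$ almost perfect. Then $F$ is almost reflexive.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the dg nerve of the category of all unbounded chain complexes of projective $A$-modules. We do not invert quasi-isomorphisms. The category $\mathcal K$ is stable and has small sums, so it has small colimits. It contains $\Mod_A^-$ as the full subcategory of right-bounded complexes \cite[\S1.3.2]{HA}.

For $Q\in\mathcal K$, let $y_Q$ be the restriction of $\Hom_{\mathcal K}(Q,-)$ to $\Mod_A^-$. Let $Q_{\geq-j}$ be the quotient complex obtained by discarding the terms of degree $<-j$. If $N$ is right-bounded, the sequence of complexes $\Hom(Q_{\geq-j},N)$ stabilizes in each degree to $\Hom(Q,N)$. Hence $y_Q=\colim_jh_{Q_{\geq-j}}$ belongs to $\Lin_A$. We make three observations.
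\begin{itemize}
\item The functor $Q\mapsto y_Q$ sends colimits to limits.
\item For discrete $M$, the functor $Q\mapsto y_Q^\vee(M)$ preserves colimits. Indeed, the termwise tensor product $Q\mapsto Q\otimes_AM$ is an exact functor on $\mathcal K$ that preserves sums and extends $t_M$. Its functoriality gives a natural map $Q\otimes_AM\to\Nat(y_Q,t_M)=\lim_j(Q_{\geq-j}\otimes_AM)$. This map is an equivalence, since the tower stabilizes in each degree.
\item Let $P$ be a right-bounded complex of finitely generated projectives, with termwise dual $P^*\in\mathcal K$. Then $y_{P^*}\simeq t_P=h_P^\vee$, naturally in $P$. Indeed, for right-bounded $N$ each term of $\Hom(P^*,N)$ is a finite product, so $P\otimes_AN\to\Hom(P^*,N)$ is an isomorphism of complexes.
\end{itemize}
View $(L_\alpha)$ as a diagram in the full subcategory of such complexes $P$, and let $Q=\colim L_\alpha^*$ in $\mathcal K$. Then $F^\vee=\lim y_{L_\alpha^*}=y_Q$. For discrete $M$ it follows that the natural map
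$$
\colim_\alpha h_{L_\alpha}^{\vee\vee}(M)=\colim_\alpha y_{L_\alpha^*}^\vee(M)\longrightarrow y_Q^\vee(M)=F^{\vee\vee}(M)
$$
is an equivalence. So $b_F(M)$ is the colimit of the maps $b_{h_{L_\alpha}}(M)$, which are equivalences by Lemma \ref{lem-corep}.
\end{proof}

The next lemma extends to arbitrary discrete rings the familiar fact that pro-cotangent complexes of prestacks almost of finite type are pro-coherent (see \cite[Chapter 1]{GR}).

\begin{lemma}\label{lem-approx}
Let $A$ be discrete, and let $F\in\Lin_A$ be convergent and preserve filtered colimits of discrete modules. Then $F$ is a filtered colimit of functors $h_L$ with $L$ almost perfect.
\end{lemma}
\begin{proof}
We first show that every $u\in\pi_0F(M)$ comes from $\pi_0F(L)$ for some $L\to M$ with $L$ almost perfect. Say that $M$ is $r_0$-connective. We construct a sequence $M=M_{r_0}\to M_{r_0+1}\to\cdots$ and classes $u_r\in\pi_0F(\tau_{\geq r}M_r)$, starting from $u_{r_0}=u$.

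The image of $u_r$ in $\pi_0F\big((\pi_rM_r)[r]\big)$ comes from a finitely generated submodule of $\pi_rM_r$. Represent generators of this submodule by a map $A^{e_r}[r]\to M_r$, and let $M_{r+1}$ be its cofiber. The image of $u_r$ in $\pi_0F(\tau_{\geq r}M_{r+1})$ then dies in $\pi_0F\big((\pi_rM_{r+1})[r]\big)$. So it lifts to a class $u_{r+1}\in\pi_0F(\tau_{\geq r+1}M_{r+1})$.

Let $M_\infty=\colim M_r$. The $u_r$ define an element of $\lim_r\pi_0F(\tau_{\geq r}M_\infty)$. This group is a quotient of $\pi_0\lim_rF(\tau_{\geq r}M_\infty)$, which vanishes by convergence. Hence $u$ dies in $\pi_0F(M_\infty)$, and so it comes from $L=\fib(M\to M_\infty)$. This module has $e_r$ cells of degree $r$ for each $r\geq r_0$, so it is almost perfect.

Now let $F'$ be the left Kan extension of the restriction of $F$ to the stable category of almost perfect modules. It is a filtered colimit of the required form, and we have shown that $\pi_0F'(M)\to\pi_0F(M)$ is onto. An element of the kernel is represented by some $g:L\to M$ and $u\in\pi_0F(L)$ with $g_*u=0$. Then $u$ lifts to $\fib(g)$, hence to an almost perfect $L'\to\fib(g)$. As $L'\to M$ is null, the element is zero. Applying this to all shifts of $M$ gives $F'\simeq F$.
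\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-reflexive}]
By Lemma \ref{lem-almost}, it suffices to show that $T=\T_{X/S,x}$ is almost reflexive at every discrete point $x\in X(A)$.

In the second case $T$ is convergent. It preserves filtered colimits of discrete modules, because $A\oplus M[r]$ is $r$-truncated for discrete $M$. Lemma \ref{lem-approx} and Proposition \ref{prop-aperf} apply.

In the third case, each $t_N$ is almost reflexive by Proposition \ref{prop-aperf}, and each $h_N=t_N^\vee$ is reflexive by Lemma \ref{lem-almost}.

In the fourth case $x$ comes from some $X_i$. For $j\geq i$, let $L_j$ be the cotangent complex of $X_j$ at $x$. The map $\colim_jh_{L_j}\to T$ is a bounded equivalence. The cofiber of $h_{L_i}\to\colim_jh_{L_j}$ is the colimit of the functors corepresented by the almost perfect modules $x^*\LL_{X_i/X_j}[-1]$. We conclude by Lemma \ref{lem-corep} and Proposition \ref{prop-aperf}.
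\end{proof}

\begin{example}
Let $Y$ be a smooth affine scheme over $k$, and let $LY(A)=Y\big(A(\!(t)\!)\big)$ be its loop space. Its tangent functors are retracts of finite sums of the functor $M\mapsto M(\!(t)\!)$. This functor is $h_N\oplus t_N$ with $N$ free of countable rank, so $LY$ is reflexive. If $G$ is a smooth affine group with Lie algebra $\mathfrak g$, the classifying prestack $B(LG)$ has tangent functor $M\mapsto\mathfrak g\otimes_kM(\!(t)\!)[1]$, so it is reflexive too. Hence $\bfT^*[n]B(LG)$ and its twists are $n$-shifted symplectic. The case $n=1$ is the one considered in the introduction of \cite{Saf}.
\end{example}

\subsection{Reflexivity is not automatic}\label{sec-sharp}

For a set $J$, consider the ind-scheme
$$
X_J=\colim_m\,\Spec\Z[x_{ij}:i<m,\ j\in J]\,.
$$
Its tangent functor at any point is $M\mapsto\bigoplus_{i\in\N}\prod_{j\in J}M$. For a function $f$ from $\N$ to the finite subsets of $J$, let $D(f)=\{(i,j):j\in f(i)\}$. For an abelian group $H$, the groups $\bigoplus_{D(f)}H$ form an inverse system $\mathbf A_J[H]$ under the projections. Consider the statement
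\begin{equation}\label{star}
\lim\nolimits^s\mathbf A_\N[H]=0\quad\textrm{for every }s\geq1\textrm{ and every abelian group }H\,.\tag{$\star$}
\end{equation}
Marde\v{s}i\'c and Prasolov \cite{MP} proved that the continuum hypothesis implies $\lim^1\mathbf A_\N[\Z]\neq0$. By a theorem of Bannister \cite{Ban}, which extends work of Bergfalk, Hru\v{s}\'ak and Lambie-Hanson, \eqref{star} holds after adding $\beth_\omega$ Cohen reals (see also \cite[\S1]{CLH}). So \eqref{star} is independent of ZFC, provided ZFC is consistent.

\begin{theorem}\label{thm-sharp}
Let $n\in\Z$.
\begin{enumerate}
\item The canonical form on $\bfT^*[n]X_{\omega_1}$ is degenerate, and remains so over every non-zero base ring.
\item The following are equivalent, and hence independent of ZFC:
\begin{enumerate}
\item[(a)] the canonical form on $\bfT^*[n](X/k)$ is symplectic for every ring $k$ and every ind-scheme $X$ of countable type over $k$;
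\item[(b)] the canonical form on $\bfT^*[n]X_\N$ is symplectic;
\item[(c)] statement \eqref{star} holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

By Theorem \ref{thm-main} these are statements about biduality maps, which we now compute.

\begin{lemma}\label{lem-sum}
Let $A$ be discrete. For $i\in\N$, let $L_i\in\Mod_A^-$ be a directed colimit of perfect modules $P_{i,\alpha}$, $\alpha\in I_i$. On a discrete module $M$, the biduality map of $F=\bigoplus_ih_{L_i}$ is the natural map
\begin{equation}\label{eq-add}
\bigoplus_i\lim_{\alpha\in I_i}G_{i,\alpha}\longrightarrow\lim_{f\in\prod_iI_i}\ \bigoplus_iG_{i,f(i)}\,,\qquad\textrm{where }G_{i,\alpha}=\Hom_A(P_{i,\alpha},M)\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $F_f=\bigoplus_ih_{P_{i,f(i)}}$. Products distribute over filtered colimits, as one checks on homotopy groups. Hence
$$
F^\vee=\prod_it_{L_i}=\colim_f\prod_it_{P_{i,f(i)}}=\colim_fF_f^\vee\,,
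$$
and $F^{\vee\vee}=\lim_fF_f^{\vee\vee}$. By Proposition \ref{prop-aperf}, biduality identifies $F_f^{\vee\vee}(M)$ with $F_f(M)$. We conclude by naturality of $b$ along the maps $F\to F_f$.
\end{proof}

For $X_J$, each $L_i$ is free on $J$, and we take $I_i$ to be the set of finite subsets of $J$. The source of \eqref{eq-add} is then discrete, while $\pi_{-s}$ of its target is $\lim^s\mathbf A_J[M]$. So reflexivity forces these groups to vanish for $s\geq1$.

\begin{proof}[Proof of the first part of Theorem \ref{thm-sharp}]
It suffices to show that $\lim^1\mathbf A_{\omega_1}[H]\neq0$ for every $H\neq0$. For $H=\Z$ this is known (see \cite{Pra,BLH}). We include an argument that covers all coefficients.

The usual construction of an Aronszajn tree \cite[Chapter II, \S5]{Kun} provides injections $e_\beta:\beta\to\N$, for $\beta<\omega_1$, any two of which agree at all but finitely many points of their common domain. Fix $0\neq a\in H$. Define $\chi_\beta:\N\times\beta\to H$ by $\chi_\beta(i,j)=a$ if $e_\beta(j)=i$, and $\chi_\beta(i,j)=0$ otherwise. Every $D(f)$ lies in some $\N\times\beta$, and the restriction of $\chi_\beta$ to $D(f)$ is independent of $\beta$ up to finitely many values. We get an element of $\lim_f\big(\prod_{D(f)}H/\bigoplus_{D(f)}H\big)$.

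Suppose that $\lim^1\mathbf A_{\omega_1}[H]=0$. Then this element lifts to a function $\chi:\N\times\omega_1\to H$. For each $\beta$, the functions $\chi$ and $\chi_\beta$ agree on $\{i\}\times\beta$ for all large $i$. Otherwise, choosing one point of disagreement in each of infinitely many columns would give a set $D(f)$ on which they differ infinitely often. So there are an integer $i_0$ and an unbounded set $\Gamma\subset\omega_1$ such that they agree on $\{i\}\times\beta$ for all $i\geq i_0$ and $\beta\in\Gamma$.

As the $e_\beta$ are injective, $\chi(i,-)$ is non-zero at no more than one point for each $i\geq i_0$. All these points lie below some $\gamma<\omega_1$. Take $\beta\in\Gamma$ with $\beta\geq\gamma+\omega$. By injectivity there is $j\in[\gamma,\beta)$ with $e_\beta(j)\geq i_0$. Then $\chi(e_\beta(j),j)=a\neq0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-sharp}]
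Clearly (a) implies (b), and we saw after Lemma \ref{lem-sum} that (b) implies (c). Assume (c).

We claim that \eqref{eq-add} is an equivalence for any sequence of towers $(G_{i,m})_{m\in\N}$ of complexes of abelian groups. Both sides are exact in the towers. The exact sequences
$$
0\longrightarrow G_{i,m}\longrightarrow\prod_{l\leq m}G_{i,l}\longrightarrow\prod_{l<m}G_{i,l}\longrightarrow0\,,
$$
in which the last map is the identity minus the transition maps, reduce us to towers of the form $m\mapsto\prod_{l\leq m}H_{i,l}$. Each complex $H_{i,l}$ is equivalent to the product of its shifted homology groups. Both sides of \eqref{eq-add} preserve this decomposition, because sums and products of abelian groups are exact and limits commute with products. So we may assume that the $H_{i,l}$ are abelian groups. They are all retracts of their direct sum $H$, so we may assume that they all equal $H$. The map is now $\bigoplus_\N\prod_\N H\to\mathrm{R}\!\lim\mathbf A_\N[H]$. It is bijective on $\pi_0$, since a function on $\N\times\N$ whose support meets every $D(f)$ in a finite set is supported on finitely many columns. The other homotopy groups of the target vanish by \eqref{star}. This proves the claim.

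Let $X=\colim X_i$ be of countable type, and let $x$ be a discrete point, which we may assume comes from $X_0$. The cotangent complex $L_i$ of $X_i$ at $x$ is $\aleph_1$-compact, a Zariski local condition. It is therefore a sequential colimit of perfect modules. By Lemma \ref{lem-sum} and the claim, $\bigoplus_ih_{L_i}$ is almost reflexive. So is $\colim_ih_{L_i}$, which is the cofiber of an endomorphism of this sum. Finally, $\colim_ih_{L_i}\to\T_{X/k,x}$ is a bounded equivalence. By Lemma \ref{lem-almost} the ind-scheme $X$ is reflexive, and (a) follows from Theorem \ref{thm-main}.
\end{proof}

\begin{example}
The undecidable case already occurs for the double loop space of the affine line, $A\mapsto A(\!(s)\!)(\!(t)\!)$. Its tangent functor is $h_N\oplus t_N\oplus F\oplus F^\vee$, where $N$ is free of countable rank and $F$ is the tangent functor of $X_\N$. So its shifted cotangent prestacks over $\Z$ are symplectic if and only if \eqref{star} holds.
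\end{example}

\begin{thebibliography}{PTVV}

\bibitem[Aus]{Aus} M. Auslander, \textit{Isolated singularities and existence of almost split sequences}, in Representation Theory II, Lecture Notes in Math. \textbf{1178}, Springer, 1986.

\bibitem[Avr]{Avr} L. Avramov, \textit{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. \textbf{150} (1999).

\bibitem[Ban]{Ban} N. Bannister, \textit{Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

\bibitem[BLH]{BLH} J. Bergfalk and C. Lambie-Hanson, \textit{Infinitary combinatorics in condensed mathematics and strong homology}, arXiv:2412.19605.

\bibitem[Cal]{Cal} D. Calaque, \textit{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019), arXiv:1612.08101.

\bibitem[CS]{CS} D. Calaque and P. Safronov, \textit{Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

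\bibitem[CLH]{CLH} M. Casarosa and C. Lambie-Hanson, \textit{Simultaneously nonvanishing higher derived limits}, arXiv:2411.15856.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \textit{A study in derived algebraic geometry, Volume II}, Math. Surveys Monogr. \textbf{221}, AMS, 2017.

\bibitem[GJ]{GJ} L. Gruson and C. U. Jensen, \textit{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, in Lecture Notes in Math. \textbf{867}, Springer, 1981.

\bibitem[Hel]{Hel} A. Heleodoro, \textit{Prestacks of Tate type}, arXiv:2010.08095.

\bibitem[Hen]{Hen} B. Hennion, \textit{Higher dimensional formal loop spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), arXiv:2010.10318.

\bibitem[Jor]{Jor} P. J{\o}rgensen, \textit{The homotopy category of complexes of projective modules}, Adv. Math. \textbf{193} (2005).

\bibitem[Kun]{Kun} K. Kunen, \textit{Set theory: an introduction to independence proofs}, North-Holland, 1980.

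\bibitem[Lur]{HA} J. Lurie, \textit{Higher algebra}, 2017.

\bibitem[MP]{MP} S. Marde\v{s}i\'c and A. Prasolov, \textit{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988).

\bibitem[NSS]{NSS} J. Navarro, C. Sancho and P. Sancho, \textit{Reflexive functors of modules in commutative algebra}, arXiv:1203.6796.

\bibitem[Nee]{Nee} A. Neeman, \textit{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008).

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \textit{Shifted symplectic structures}, Publ. Math. IH\'ES \textbf{117} (2013).

\bibitem[PY]{PY} H. Park and J. You, \textit{Shifted symplectic rigidification}, arXiv:2604.04008.

\bibitem[Pra]{Pra} A. Prasolov, \textit{Non-additivity of strong homology}, Topology Appl. \textbf{153} (2005).

\bibitem[Saf]{Saf} P. Safronov, \textit{Shifted geometric quantization}, arXiv:2011.05730.

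\bibitem[TV]{HAG} B. To\"en and G. Vezzosi, \textit{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no. 902.

\end{thebibliography}

\end{document}
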